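# Scale-free percolation in continuum space: continuity of the phase transition and a shape theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuum scale-free percolation model of Deprez and Wüthrich in dimension $d\ge2$. For all parameters that give finite degrees, we prove that there is no infinite cluster at criticality and that the percolation function is continuous. We also prove that percolation survives truncation of edge lengths and weights. When $\min\{\alpha,\beta\alpha\}>2d$, we prove that graph distance is asymptotic to a constant multiple of Euclidean distance throughout the supercritical phase. When $\min\{\alpha,\beta\alpha\}=2d$, it is sublinear. This settles two problems left open by Deprez and Wüthrich.

## 1. Introduction

Fix $d\ge2$ and $\nu,\alpha,\beta>0$. Let $\xi$ be a Poisson process on $\mathbb X=\mathbb R^d\times[1,\infty)$ with intensity
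$$\mu(dx\,dw)=\nu\,dx\;\beta w^{-\beta-1}dw .$$
A point $y\in\mathbb X$ has a position and a weight $w_y$. In geometric expressions, $y$ stands for its position. Given $\xi$, join each pair of points independently with probability
$$1-\exp\big(-\lambda w_yw_z|y-z|^{-\alpha}\big).$$
The resulting graph $G=G_\lambda$ is the model of Deprez and Wüthrich [DW], a continuum version of the lattice model of [DHH]. Throughout we assume
$$\sigma:=\min\{\alpha,\beta\alpha\}>d,$$
since otherwise all degrees are infinite [DW, Theorem 3.1].

Under the Palm measures $\mathbb P_0$ and $\mathbb P_{0,x}$, vertices with independent Pareto weights are added at $0$, or at $0$ and $x$. Let $\theta(\lambda)$ be the $\mathbb P_0$-probability that the cluster of $0$ is infinite, and let $\lambda_c=\inf\{\lambda:\theta(\lambda)>0\}$. We write $\mathcal C_\infty$ for the infinite cluster and $\rho$ for graph distance.

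### Previous results

Deprez and Wüthrich showed that $\lambda_c=0$ if $\beta\alpha<2d$, and that $0<\lambda_c<\infty$ if $\beta\alpha>2d$. Beyond this, the following was known.

**Criticality.** Adapting Berger [Be], they proved $\theta(\lambda_c)=0$ for $\alpha<2d<\beta\alpha$ [DW, Theorem 3.3]. For $\alpha<2d$ they also found a cluster of linear size in large boxes [DW, Theorem 3.4]. Mönch [M] proved continuity and truncation for general inhomogeneous models in the weak decay regime, which here is $\sigma<2d$. Jorritsma, Komjáthy and Mitsche [JKM] proved a law of large numbers for the largest cluster in that regime. Whether $\theta(\lambda_c)=0$ for $\sigma>2d$ is stated as open in [DW, §3.2].

**Distances.** For $\sigma<2d$, distances are at most polylogarithmic; see [DW, Theorem 3.6] and [LLPS]. For $\sigma>2d$ there is a linear lower bound [DW, Theorem 3.6(b2)], which Lüchtrath [Lü] extended to a general class of graphs. A linear upper bound is conjectured in [DW, §3.4].

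**Models without weights.** Consider long-range percolation on $\mathbb Z^d$ with independent edges and kernel $J$. Bäumler [Bä] proved truncation when $J(x)=O(|x|^{-2d})$, and a shape theorem for faster polynomial decay. Pei [P] used the recently proved Kozma–Nitzan inequality to exclude percolation at criticality when $\liminf_n n^d\sum_{|x|>n}J(x)=0$. This condition fails at the borderline decay $|x|^{-2d}$. Neither paper covers random weights, which make the edges dependent.

### New results

**Theorem 1.** Let $d\ge2$ and $\sigma>d$.

(a) If $\theta(\lambda)>0$, there are $\lambda'<\lambda$ and $L<\infty$ such that $G_{\lambda'}$ almost surely contains an infinite connected subgraph that lies in $\mathbb R^2\times[-L,L]^{d-2}$ and has all weights and edge lengths at most $L$.

(b) $\theta(\lambda_c)=0$, and $\theta$ is continuous on $[0,\infty)$.

(c) Let $L_1(n)\ge L_2(n)$ be the sizes of the two largest clusters of the subgraph induced on $\Lambda_n=[-n,n)^d$. For every $\lambda>0$, in probability,
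$$L_1(n)/(2n)^d\to\nu\theta(\lambda),\qquad L_2(n)/(2n)^d\to0 .$$

**Theorem 2.** Let $d\ge2$ and $\lambda>\lambda_c$.

(a) If $\sigma>2d$, there is a constant $\gamma\in(0,\infty)$ such that almost surely, for every $y\in\mathcal C_\infty$,
$$\lim_{z\in\mathcal C_\infty,\ |z|\to\infty}\frac{\rho(y,z)}{|y-z|}=\gamma .$$
Moreover, for every $\varepsilon>0$,
$$\lim_{|x|\to\infty}\mathbb P_{0,x}\left(\Big|\frac{\rho(0,x)}{|x|}-\gamma\Big|\le\varepsilon\ \middle|\ 0,x\in\mathcal C_\infty\right)=1. \tag{1.1}$$

(b) If $\sigma=2d$, then (1.1) holds with $\gamma=0$.

To my knowledge, Theorem 1 is new in the whole range $\sigma\ge2d$, including the borderline cases $\alpha=2d$ and $\beta\alpha=2d$. In Theorem 2, only the lower bound that gives $\gamma>0$ was known. Combined with the known results for $\sigma<2d$, Theorem 2 shows that distances are linear if and only if $\sigma>2d$. We do not determine their order of growth at $\sigma=2d$.

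### Method

We use vertices of large weight, called hubs, as the seeds of a renormalization. There are two main new steps.

- Lemma 3 is a gluing inequality for Poisson processes. It lets a connection continue from whichever hub it has reached, without raising $\lambda$.
- Lemma 4 shows that an infinite cluster leaving a large ball is likely to meet a hub just outside the ball. This does not require long edges to be rare, so the borderline cases are covered.

Selecting relays by their conditional connection probability, and the exploration in Section 5, are adapted from [KN, O], which build on [GrM]. Lemma 4 measures a cluster by its expected number of neighbours, which is related to Pei's crossing weight [P]. Deducing a shape theorem from a finite-range subgraph follows the strategy of [Bä].

## 2. Conventions and quoted results

$B(x,r)$ is the closed Euclidean ball, and $B(r)=B(0,r)$. Constants $c,C\in(0,\infty)$ may change from line to line.

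We write $\mathbb P^y$ and $\mathbb P^{y,y'}$ for the law of the graph with deterministic points $y,y'\in\mathbb X$ added. For $I\subset\mathbb X$, the notation $y\leftrightarrow I$ means that $y$ is joined by a path to a point of $\xi\cap I$. Added points never count as points of $I$. For $D\subset\mathbb R^d$, "in $D$" means that all vertices of the path lie in $D$.

The graphs $G_\lambda$ are coupled monotonically: $yz$ is an edge when an independent standard exponential variable is at most $\lambda w_yw_z|y-z|^{-\alpha}$.

We use the following standard facts.

- The Mecke equation holds, as does the Harris–FKG inequality for events that are increasing in points and edges. The latter combines Harris's inequality given $\xi$ with the Poisson version in [LP].
- The graph is almost surely locally finite, also after adding finitely many points [DW, §4].
- Its law is isometry invariant. It is ergodic under every nonzero translation, because the subgraphs induced on disjoint regions are independent.
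- If $\theta(\lambda)=0$, there is almost surely no infinite cluster. If $\theta(\lambda)>0$, there is almost surely exactly one [CL, Theorem 12.1].

We also quote four results.

**(G) Gluing inequality** [O, Proposition 2.1]. Let the hyperedges of a finite hypergraph be open independently, with arbitrary probabilities in $[0,1]$. An open hyperedge joins all its nodes. For nodes $o,b$ and a nonempty node set $A$,
$$\mathbb P(o\leftrightarrow A,\ o\leftrightarrow b)\ge\mathbb P(o\leftrightarrow A)\min_{a\in A}\mathbb P(a\leftrightarrow b).$$
In particular,
$$\mathbb P(o\leftrightarrow A,\ o\not\leftrightarrow b)\le\max_{a\in A}\mathbb P(a\not\leftrightarrow b). \tag{2.1}$$
This is the hypergraph form of the inequality conjectured by Kozma and Nitzan [KN] and proved in 2026. See [Le, BL] for formalizations and [BR, J] for further proofs.

**(D) Domination** [LSS]. For each $d$ and $k$ there is $q<1$ with the following property. Every $k$-dependent bond percolation on $\mathbb Z^d$ with marginals at least $q$ stochastically dominates Bernoulli bond percolation with parameter $3/4$.

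**(AP) Chemical distance** [AP, Theorem 1.1]. In supercritical Bernoulli bond percolation on $\mathbb Z^d$ there are constants $c,C$ such that, for all $u,v$, the probability that $u$ and $v$ are connected but at graph distance more than $C|u-v|$ is at most $Ce^{-c|u-v|}$.

**(L) Linear lower bound** [DW, Theorem 3.6(b2)]. If $\sigma>2d$, there is $c>0$ with $\mathbb P_{0,x}(\rho(0,x)>c|x|)\to1$ as $|x|\to\infty$.

## 3. Gluing for Poisson processes

A *finite model* is a random graph of the following form. Its vertices are a finite set $F$ of fixed vertices and the points of $\xi\cap Y$, where $Y\subset\mathbb X$ is Borel and $\mu(Y)<\infty$. Given the vertices, edges are independent. Their probabilities are given by an arbitrary symmetric measurable function $\varphi:(F\sqcup Y)^2\to[0,1]$. The values $0$ and $1$ are allowed, so $F$ can carry a graph that has already been revealed.

**Lemma 3.** In a finite model, let $o\in F$, let $T\subset Y$ be Borel, and let $s\in(0,1)$.

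(i) If $A\subset F$ and $\mathbb P(a\not\leftrightarrow T)\le s$ for all $a\in A$, then $\mathbb P(o\leftrightarrow A,\ o\not\leftrightarrow T)\le s$.

(ii) If $I\subset Y\setminus T$ is Borel and $\mathbb P^y(y\not\leftrightarrow T)\le s^3$ for all $y\in I$, then $\mathbb P(o\leftrightarrow I,\ o\not\leftrightarrow T)\le3s$.

The bound in (ii) does not depend on $\mu(I)$ or on $F$.

*Proof.* (i) We may assume $A\ne\emptyset$, and hence $\mu(Y)>0$. Add a fixed vertex $b$ adjacent to exactly the random points in $T$. It suffices to prove (2.1) for the enlarged model.

For $N\ge\mu(Y)$, let $Z=(Z_1,\dots,Z_N)$ be independent points with law $\mu|_Y/\mu(Y)$. Let $K\subset\{1,\dots,N\}$ contain each index independently with probability $\mu(Y)/N$. Replace $\xi\cap Y$ by $Z_K=\{Z_i:i\in K\}$. Given $Z$, this is independent site-bond percolation on a finite complete graph, in which the fixed vertices are always present.

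Encode it as a hypergraph whose nodes are the vertices $u$ and the ordered pairs $(u,v)$ of distinct vertices. The hyperedge $\{u\}\cup\{(u,v):v\ne u\}$ is open when the site $u$ is present. The hyperedge $\{(u,v),(v,u)\}$ is open when the bond $uv$ is open. This encoding preserves connections between fixed vertices. So (2.1) holds conditionally on $Z$.

Let $\mathcal E$ be one of the finitely many events in (2.1), and let $f(\zeta)$ be its probability when the random point set equals $\zeta$. Then $\mathbb P(\mathcal E\mid Z)=\mathbb E[f(Z_K)\mid Z]$. As $N\to\infty$, the mean of this variable tends to $\mathbb Ef(\xi\cap Y)$, because $|K|$ converges in total variation to a Poisson variable with mean $\mu(Y)$.

Let $K'$ be an independent copy of $K$. Functions of disjoint subfamilies of $Z$ are independent, so
$$\operatorname{Var}\mathbb P(\mathcal E\mid Z)\le\mathbb P(K\cap K'\ne\emptyset)\le\mu(Y)^2/N .$$
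Thus each conditional probability converges in probability to its Poisson counterpart, and (2.1) passes to the limit.

(ii) Put $\xi_I=\xi\cap I$. For a finite set $\zeta\subset I$ and $y\in\zeta$, let $g(y,\zeta)$ be the probability of $y\not\leftrightarrow T$ in the finite model with fixed vertices $F\sqcup\zeta$ and Poisson points in $Y\setminus I$. Define
$$A=\{y\in\xi_I:\ g(y,\xi_I)\le s\}.$$
This set is a function of $\xi_I$ alone. Applying (i) conditionally on $\xi_I$ gives
$$\mathbb P(o\leftrightarrow A,\ o\not\leftrightarrow T)\le s. \tag{3.1}$$
For $y\in I$ we have $\mathbb E\,g(y,\xi_I\cup\{y\})=\mathbb P^y(y\not\leftrightarrow T)\le s^3$. By Markov's inequality,
$$\mathbb P\big(g(y,\xi_I\cup\{y\})>s\big)\le s^2. \tag{3.2}$$

It remains to show that $\mathbb P(o\leftrightarrow I,\ o\not\leftrightarrow A)\le2s$. Condition on the graph with $\xi_I$ deleted, which is independent of $\xi_I$. Let $\mathcal C$ be the cluster of $o$ in that graph. The points of $\xi_I$ adjacent to $\mathcal C$ form a Poisson process with intensity $\varphi_{\mathcal C}\,d\mu$, where
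$$\varphi_{\mathcal C}(y)=1-\prod_{z\in\mathcal C}(1-\varphi(z,y)).$$
If $o\leftrightarrow I$, there is at least one such point.

Put $m=\int_I\varphi_{\mathcal C}\,d\mu$. Select each of these points independently with probability $t=\min\{1,1/(sm)\}$. If $t=1$, all of them are selected. If $t<1$, the probability that none is selected is $e^{-1/s}\le s$.

By the Mecke equation and (3.2), the expected number of selected points outside $A$ is at most $tms^2\le s$. A selected point in $A$ gives $o\leftrightarrow A$. Hence $\mathbb P(o\leftrightarrow I,\ o\not\leftrightarrow A)\le2s$, and adding (3.1) proves (ii). ∎

## 4. From a hub to a hub in a prescribed direction

**Lemma 4.** Suppose $\theta(\lambda)>0$. For every $\varepsilon>0$ there are $H,r_0<\infty$ with the following property. If $w_y\ge H$, and $z\in\mathbb R^d$ satisfies $r:=|z-y|\ge r_0$, then
$$\mathbb P^y\big(y\leftrightarrow B(z,r/10)\times[H,\infty)\text{ in }B(y,2r)\big)\ge1-\varepsilon .$$

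*Proof.* By translation invariance and monotonicity in the weight, we may take $y=(0,H)$. Let $\theta_H$ be the probability that the cluster of $y$ is infinite. Let $R<\infty$ be the distance from $0$ to the infinite cluster of $G$. Then
$$\theta_H\ge1-\mathbb Ee^{-\lambda HR^{-\alpha}}\longrightarrow1\qquad(H\to\infty). \tag{4.1}$$
For now, fix $H$.

*Step 1: the expected number of exits diverges.* Let $\mathcal F_r$ be generated by the subgraph induced on $B(r)$, and let $\mathcal C_r$ be the cluster of $y$ in that subgraph. With $W$ a Pareto weight, set
$$U(x)=\lambda\sum_{v\in\mathcal C_r}w_v|x-v|^{-\alpha},\qquad\Psi(u)=\mathbb E[1-e^{-uW}],\qquad m_r(S)=\nu\int_S\Psi(U(x))\,dx .$$
Given $\mathcal F_r$, the neighbours of $\mathcal C_r$ outside $B(r)$ form a Poisson process with intensity $(1-e^{-wU(x)})\mu(dx\,dw)$. Therefore
$$\mathbb P^y(\text{the cluster of $y$ is finite}\mid\mathcal F_r)\ge e^{-m_r(B(r)^c)} .$$
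By Lévy's zero-one law, along any sequence $r\uparrow\infty$,
$$m_r(B(r)^c)\to\infty\quad\text{almost surely on the event that the cluster of $y$ is infinite.} \tag{4.2}$$

*Step 2: many exits land in a thin annulus.* Let $A_r=B(21r/20)\setminus B(r)$ and $A_r'=B(2r)\setminus B(r)$. We claim that, deterministically,
$$m_r(A_r)\ge c\min\{r^d,\ m_r(B(r)^c)\}. \tag{4.3}$$
Since $\mathcal C_r\subset B(r)$, the function $U$ is nonincreasing along rays from the origin outside $B(r)$. So the average of $\Psi(U)$ over $A_r$ is at least its average over $A_r'$. It therefore suffices to prove (4.3) with $A_r'$ in place of $A_r$.

Put $u=\lambda(3r)^{-\alpha}\sum_{v\in\mathcal C_r}w_v$. Then
$$U(x)\ge u\quad(x\in A'_r),\qquad U(x)\le(6r/|x|)^\alpha u\quad(|x|>2r).$$
The first bound gives $m_r(A_r')\ge cr^d\Psi(u)$, which settles the case $u\ge1$.

For $0<u\le1$ we have $\Psi(u)\asymp\mathbb E\min\{1,uW\}$. This is of order $u^{\min\{1,\beta\}}$ if $\beta\ne1$, and of order $u\log(e/u)$ if $\beta=1$. Since $\sigma>d$, we can choose $\kappa$ with $d/\alpha<\kappa<\min\{1,\beta\}$. Then
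$$\Psi(tu)\le Ct^\kappa\Psi(u)\qquad(0<u\le1,\ 0<t\le3^\alpha),$$
where the range $t\ge1$ follows from concavity. Hence, for $u\le1$,
$$m_r(B(2r)^c)\le C\Psi(u)\int_{|x|>2r}(r/|x|)^{\alpha\kappa}dx\le Cr^d\Psi(u)\le Cm_r(A'_r).$$
This proves (4.3).

*Step 3: large weight and prescribed direction.* The function $1-e^{-wU(x)}$ is increasing in $w$. So, given $\mathcal F_r$, the number of neighbours of $\mathcal C_r$ in $A_r\times[H,\infty)$ is Poisson with mean at least $H^{-\beta}m_r(A_r)$. By (4.2) and (4.3),
$$\limsup_{r\to\infty}\mathbb P^y\big(y\not\leftrightarrow A_r\times[H,\infty)\text{ in }B(2r)\big)\le1-\theta_H .$$

Cover $A_r$ by $k=k(d)$ balls $B(z_i,r/10)$ with $|z_i|=r$. The events
$$\{y\not\leftrightarrow B(z_i,r/10)\times[H,\infty)\text{ in }B(2r)\}$$
are decreasing. By rotation invariance, each has the same probability $f_r$, which is also the failure probability in the lemma. Harris–FKG gives $\limsup_r f_r^k\le1-\theta_H$. By (4.1), we can choose $H$ with $1-\theta_H<\varepsilon^k$, and then choose $r_0$. ∎

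## 5. Connecting two given hubs

**Proposition 5.** Suppose $\theta(\lambda)>0$. For every $\varepsilon>0$ there are $H',t_0<\infty$ such that, whenever $w_y,w_{y'}\ge H'$ and $t:=|y-y'|\ge t_0$,
$$\mathbb P^{y,y'}\big(y\leftrightarrow y'\text{ in }B(y,2t)\big)\ge1-\varepsilon .$$

*Proof.* By isometry invariance, place $y$ at $0$ and $y'$ at $te_1$.

*Parameters.* Choose $\delta\in(0,1/40)$ with
$$\delta+\sum_{k\ge1}2k(40\delta)^k\le\varepsilon. \tag{5.1}$$
Put $s=\delta^2/30$, and take $H,r_0$ from Lemma 4 with error $s^3$. Regard $\mathbb Z^2$ as a subset of $\mathbb R^d$ through the first two coordinates. For $v\in\mathbb Z^2$ let
$$Q_v=10\ell v+[-5\ell,5\ell)^d,\qquad I_v=B(10\ell v,\ell/4)\times[H,\infty).$$
Here $\ell\ge2r_0$ is chosen so large that $e^{-\mu(I_0)}\le\delta/2$. Finally choose $H'$ with
$$\exp\big(-\lambda H'(10\ell\sqrt d)^{-\alpha}\big)\le\delta/2. \tag{5.2}$$

Let $j$ be such that $y'\in Q_{(j,0)}$, and put $V=\{0,\dots,j\}^2$. If $t_0$ is large, then $j\ge1$ and $\bigcup_{v\in V}Q_v\subset B(2t)$. Until the last step we work without the vertex $y'$.

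For $E\subset V$, let $G_E$ be the subgraph induced on $y$ and the Poisson points in $\bigcup_{v\in E}Q_v$. Write $E+v$ for $E\cup\{v\}$. For $v\notin E$ define
$$\pi(E,v)=\mathbb P^y(y\not\leftrightarrow I_v\text{ in }G_{E+v}\mid G_E).$$
The choices of $\ell$ and $H'$ give $\pi(\emptyset,0)\le\delta$.

If $E'\subset E$ and $v\notin E$, then $G_{E'+v}$ and $G_E$ are conditionally independent given $G_{E'}$. Since $G_{E'+v}\subset G_{E+v}$, it follows that almost surely
$$\pi(E,v)\le\pi(E',v). \tag{5.3}$$

*Crossing to the next cube.* Let $v,v'\in V\setminus E$ be nearest neighbours. We claim that almost surely
$$\mathbb P^y\big(y\leftrightarrow I_v\text{ in }G_{E+v},\ \ y\not\leftrightarrow I_{v'}\text{ in }G_{E+v+v'}\ \big|\ G_E\big)\le\delta^2. \tag{5.4}$$
Given $G_E$, the graph $G_{E+v+v'}$ is a finite model. Its fixed vertices are those of $G_E$, and $Y=(Q_v\cup Q_{v'})\times[1,\infty)$. For $0\le i\le10$ put
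$$x_i=10\ell v+i\ell(v'-v),\qquad J_i=B(x_i,\ell/4)\times[H,\infty).$$
These sets are disjoint, with $J_0=I_v$ and $J_{10}=I_{v'}$.

Let $i\le9$ and $z\in J_i$. Then $r=|x_{i+1}-z|$ lies in $[3\ell/4,5\ell/4]$. Hence $r\ge r_0$ and $r/10\le\ell/4$, and
$$B(z,2r)\subset B(x_i,11\ell/4)\subset Q_v\cup Q_{v'}.$$
The fixed vertices can only help a connection. So Lemma 4 shows that, in this finite model, an added point $z\in J_i$ fails to reach $J_{i+1}$ with probability at most $s^3$.

By Lemma 3(ii), the event $\{y\leftrightarrow J_i,\ y\not\leftrightarrow J_{i+1}\}$ has probability at most $3s$ in this model. The event in (5.4) implies one of these ten events. Since $30s=\delta^2$, this proves (5.4).

*Exploration.* Examine sites of $V$ one at a time, starting with $0$. Thereafter, examine the first unexamined site, in a fixed order, that has a good nearest neighbour. Stop when there is no such site.

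When $v$ is examined and $E$ is the set of sites examined before it, reveal $G_{E+v}$. Call $v$ *good* if both of the following hold, and *bad* otherwise:

1. $y\leftrightarrow I_v$ in $G_{E+v}$;
2. $\pi(E+v,v')\le\delta$ for every nearest neighbour $v'\in V\setminus E$ of $v$.

For a deterministic sequence of sites with underlying set $E$, the event that the exploration begins with this sequence and then turns to $v$ is determined by $G_E$. We may therefore apply (5.3) and (5.4) at each step.

When $v$ is examined, $\pi(E,v)\le\delta$. For $v=0$ this was noted above. For any other $v$, it follows from condition 2 at a good neighbour and (5.3). So, given the past, condition 1 fails with probability at most $\delta$.

The left side of (5.4) is the conditional expectation of $\pi(E+v,v')$ times the indicator of condition 1. By Markov's inequality, for each $v'$, the conditional probability that condition 1 holds and $\pi(E+v,v')>\delta$ is at most $\delta$. Thus each examined site is bad with conditional probability at most $5\delta$. Successive conditioning gives, for every deterministic $S\subset V$,
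$$\mathbb P^y(\text{all sites of $S$ are examined and bad})\le(5\delta)^{|S|}. \tag{5.5}$$

*Conclusion.* Consider a nearest-neighbour path in $V$ that starts at $0$ and contains no bad site. By induction along the path, all its sites are examined and good.

Suppose that $(j,0)$ is not declared good. Then no such path reaches $(j,0)$. By planar duality, a self-avoiding path of bad sites, with diagonal steps allowed, joins the bottom side of $V$ to one of the other three sides. It may consist of a single corner site.

If this path has $k$ sites, it starts within distance $k-1$ of a bottom corner. So there are at most $2k\,8^k$ candidates with $k$ sites. By (5.5), the site $(j,0)$ is good except with probability $\sum_k2k(40\delta)^k$.

If $(j,0)$ is good, then $y$ is joined in $B(2t)$ to a Poisson point of $Q_{(j,0)}$. Now add $y'$. By (5.2), it is adjacent to that point with conditional probability at least $1-\delta$. The proposition follows from (5.1). ∎

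## 6. A finite-range backbone and the proof of Theorem 1

**Proposition 6.** Suppose $\theta(\lambda)>0$. There are $\lambda'\in(0,\lambda)$ and $M,N\in[1,\infty)$ with the following property. Let $G'$ be the subgraph of $G_{\lambda'}$ induced on the points of weight at most $M$. From $G'$ and independent randomness one can construct

- a Bernoulli bond percolation $\omega$ on $\mathbb Z^d$ with parameter $3/4$, and
- a vertex $h_v\in B(Nv,N/10)$ of $G'$ for each site $v$ that is not isolated in $\omega$,

such that for every open bond $uv$, the vertices $h_u$ and $h_v$ are joined in $G'$ by a path of at most $M$ edges inside $B(Nu,3N)\cup B(Nv,3N)$.

*Proof.* Let $K$ be large, and take $H',t_0$ from Proposition 5 with $\varepsilon=K^{-3}$. Choose $r$ with $\mu(B(r)\times[H',\infty))=K$, and let $N\ge\max\{1,10r,2t_0\}$. Put $S_v=\xi\cap(B(Nv,r)\times[H',M])$.

For a bond $uv$ of $\mathbb Z^d$, set $\eta_{uv}=1$ if $S_u$ and $S_v$ are nonempty and each point of $S_u$ is joined to each point of $S_v$ by a path as in the statement. Otherwise set $\eta_{uv}=0$. The range of dependence of $\eta$ is bounded in terms of $d$ alone. Let $q<1$ be the corresponding constant in (D).

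First take $M=\infty$ and $\lambda'=\lambda$. The Mecke equation and Proposition 5 give
$$\mathbb P(\eta_{uv}=0)\le2e^{-K}+K^2K^{-3}.$$
Fix $K$ so that this is less than $1-q$.

The variable $\eta_{uv}$ depends on a bounded region, which almost surely contains finitely many points. In the monotone coupling, it therefore almost surely keeps its value for all large finite $M$ and all $\lambda'$ close enough to $\lambda$. So we can fix $M<\infty$ and $\lambda'<\lambda$ with $\mathbb P(\eta_{uv}=1)>q$. By symmetry, this probability is the same for all bonds.

By (D), we can sample $\omega\le\eta$ using $\eta$ and independent randomness. Let $h_v$ be the heaviest point of $S_v$. ∎

Let $\mathcal K$ be the infinite cluster of $\omega$. The *backbone* is
$$\mathcal B=\{h_v:v\in\mathcal K\}\subset\mathcal C_\infty .$$

**Lemma 7.** Uniformly in $x\in\mathbb R^d$ and $r>0$,
$$\mathbb P(\mathcal B\cap B(x,r)=\emptyset)\le Ce^{-cr}. \tag{6.1}$$
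Moreover, there is a deterministic $C$ such that almost surely, for all large integers $n$:

- **(B1)** every $x\in B(3n)$ is within distance $\log^2n$ of $\mathcal B$;
- **(B2)** any $b,b'\in\mathcal B\cap B(3n)$ are joined in $G'$ by a path of at most $C(|b-b'|+\log^2n)$ edges, each of length at most $7N$.

*Proof.* If $\mathcal K$ misses $[-k,k]^d$, then in a coordinate plane a closed dual circuit surrounds $[-k,k]^2$. This has probability at most $\sum_{l\ge k}l\,(3/4)^l$. This proves (6.1), and Borel–Cantelli gives (B1).

By the same bound, (AP) and Borel–Cantelli, the following hold almost surely for all large $n$. Every point of $B(5n)$ is within $\log^2n$ of $\mathcal K$. All $u,v\in\mathcal K\cap B(5n)$ with $|u-v|\ge\log^2n$ are at $\omega$-distance at most $C|u-v|$.

A closer pair $u,v\in\mathcal K\cap B(4n)$ can be joined through a third site of $\mathcal K$ whose distance from $u$ lies between $2\log^2n$ and $4\log^2n$. Replacing each open bond by its path in $G'$ gives (B2). ∎

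### Proof of Theorem 1

**(a)** The restriction of $\omega$ to $\mathbb Z^2\times\{0\}^{d-2}$ almost surely has an infinite cluster. The paths corresponding to its bonds form the required subgraph, with $L=\max\{M,7N\}$.

**(b)** By (a), $\theta(\lambda)>0$ implies $\lambda>\lambda_c$. Together with $\theta(0)=0$, this gives $\theta(\lambda_c)=0$. Continuity now follows by the argument of van den Berg and Keane [BK], in the monotone coupling under $\mathbb P_0$.

If the cluster of $0$ is finite at $\lambda$, only finitely many edges of $G_{\lambda+1}$ touch it. So it is unchanged at slightly larger parameters. Hence $\theta$ is right-continuous.

Left-continuity is trivial where $\theta(\lambda)=0$. If $\theta(\lambda)>0$, take $\lambda'$ from (a). When the cluster of $0$ is infinite at $\lambda$, uniqueness gives a finite path from $0$ to the infinite cluster of $G_{\lambda'}$. This path almost surely persists at slightly smaller parameters. Hence $\theta$ is left-continuous.

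**(c)** For every $k$, a cluster of the graph on $\Lambda_n$ that lies in a finite cluster of $G$ has size at most
$$k+\#\{y\in\xi:\ y\in\Lambda_n,\ \text{the $G$-cluster of $y$ is finite and has more than $k$ vertices}\}.$$
Apply the ergodic theorem and then let $k\to\infty$. The largest such cluster thus has size $o(n^d)$. This settles the case $\theta(\lambda)=0$.

Let $\theta(\lambda)>0$. The ergodic theorem gives $|\mathcal C_\infty\cap\Lambda_n|/(2n)^d\to\nu\theta(\lambda)$. It remains to show that, in probability, all but $o(n^d)$ of these vertices are connected to each other in $\Lambda_n$.

For large $n$, any two vertices of $\mathcal B\cap\Lambda_{n-\sqrt n}$ are connected in $\Lambda_n$. To see this, place points at spacing at most $1$ along the segment between them, and take the nearest backbone vertex to each. Apply Lemma 7 with $dn$ in place of $n$. Consecutive vertices are then joined by $O(\log^2n)$ edges of bounded length, and these paths stay in $\Lambda_n$.

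Fix $r<R$. For large $n$, a vertex $y\in\mathcal C_\infty\cap\Lambda_{n-2\sqrt n}$ is joined in $\Lambda_n$ to $\mathcal B\cap\Lambda_{n-\sqrt n}$ unless

- $\mathcal B\cap B(y,r)=\emptyset$, or
- some vertex of $\mathcal C_\infty\cap B(y,r)$ is not joined to $y$ in $B(y,R)$.

By (6.1) and Cauchy–Schwarz in each unit cube, the expected number of vertices of the first kind is at most $Cn^de^{-cr}$. By stationarity and dominated convergence, the expected number of the second kind is at most $\epsilon_r(R)n^d$, where $\epsilon_r(R)\to0$ as $R\to\infty$. The layer $\Lambda_n\setminus\Lambda_{n-2\sqrt n}$ contains $o(n^d)$ points in expectation. Let $n\to\infty$, then $R\to\infty$, then $r\to\infty$. ∎

## 7. Proof of Theorem 2

Let $\lambda>\lambda_c$, and take the backbone from Section 6. We may write $G=G_{\lambda'}\cup G''$, where, given $\xi$, the graph $G''$ is an independent copy of $G_{\lambda-\lambda'}$. Given $\xi$, it is also independent of $\omega$.

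For $x\in\mathbb R^d$, let $\hat x$ be the nearest vertex of $\mathcal C_\infty$, with ties broken lexicographically. Put
$$D(x,x')=\rho(\hat x,\hat x').$$
This is a finite stationary pseudometric that depends only on $G$.

**Lemma 8.** If $D(0,x)/|x|\to\gamma$ in probability as $|x|\to\infty$, then (1.1) holds.

*Proof.* Add vertices at $0$ and $x$. In this proof, $\mathcal C_\infty$, $D$ and $\rho_G$ refer to the graph without them. By Harris–FKG, the conditioning event in (1.1) has probability at least $\theta(\lambda)^2$.

Let $\mathcal N_0$ and $\mathcal N_x$ be the finite sets of Poisson neighbours of the added vertices. The law of $(G,\mathcal N_x)$ translated by $-x$ does not depend on $x$. So, with probability tending to one, $0$ and $x$ are not adjacent and no finite cluster of $G$ meets both $\mathcal N_0$ and $\mathcal N_x$.

In that case the conditioning event holds exactly when both sets meet $\mathcal C_\infty$, and then
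$$\rho(0,x)=2+\min\{\rho_G(y,z):\ y\in\mathcal N_0\cap\mathcal C_\infty,\ z\in\mathcal N_x\cap\mathcal C_\infty\}.$$
This differs from $D(0,x)$ by at most $2+R_0+R_x$, where
$$R_x=\max\{\rho_G(z,\hat x):z\in\mathcal N_x\cap\mathcal C_\infty\},\qquad\max\emptyset=0 .$$
The variable $R_x$ is finite and its law does not depend on $x$. The lemma follows. ∎

### The case $\sigma>2d$

**Lemma 9.** If $\sigma>2d$, there are deterministic $a\in(0,1/2)$ and $C$ such that almost surely, for all large $n$,
$$D(x,x')\le C|x-x'|+Cn^{1-a}\qquad\text{for all }x,x'\in B(n). \tag{7.1}$$

*Proof.* It suffices to treat $n$ that are powers of $2$.

*Long edges.* Fix $s\in(2d,\sigma)$, so that $s/\alpha<\min\{1,\beta\}$. Since $1-e^{-u}\le u^{s/\alpha}$, two points at distance $r$ with independent Pareto weights are adjacent with probability at most $Cr^{-s}$.

The expected number of edges longer than $n^{1-2a}$ with an endpoint in $B(3n)$ is therefore at most $Cn^{d-(1-2a)(s-d)}$. Choose $a>0$ so small that this exponent is negative. By Borel–Cantelli, almost surely there is no such edge when $n$ is a large power of $2$.

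*Attaching vertices to the backbone.* Put $k=\lfloor n^a\rfloor$. Condition on $\xi$, $G_{\lambda'}$, $\omega$, and the edges of $G''$ with no endpoint in $\mathcal B$. This determines the graph $G-\mathcal B$. For each vertex $y\notin\mathcal B$ whose cluster in $G-\mathcal B$ has at least $k$ vertices, choose by a fixed rule a connected set $X_y\ni y$ of exactly $k$ vertices of that cluster.

Call such a vertex $y$ *exceptional* if every vertex of $X_y$ is within $\log^2n$ of $\mathcal B$, but no edge joins $X_y$ to $\mathcal B$. The edges of $G''$ between $X_y$ and $\mathcal B$ are still independent with their original probabilities. So the conditional probability that $y$ is exceptional is at most
$$\exp\big(-(\lambda-\lambda')\,k\,(\log n)^{-2\alpha}\big).$$
The expected number of points in $B(2n)$ is $Cn^d$. By Borel–Cantelli, almost surely $B(2n)$ contains no exceptional vertex for large $n$.

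Take $n$ so large that both conclusions above, as well as (B1) and (B2), hold. Every path of at most $k$ edges starting from a vertex $y\in B(2n)$ then stays within distance $n^{1-a}$ of $y$. In particular it stays in $B(3n)$.

Let $y\in(\mathcal C_\infty\setminus\mathcal B)\cap B(2n)$. If its cluster in $G-\mathcal B$ has fewer than $k$ vertices, then this cluster has an edge to $\mathcal B$, because $\mathcal C_\infty$ is infinite. Otherwise $X_y\subset B(3n)$. In that case $X_y$ has an edge to $\mathcal B$, because (B1) holds and $y$ is not exceptional.

Thus for every $y\in\mathcal C_\infty\cap B(2n)$ there is $b\in\mathcal B\cap B(3n)$ with $\rho(y,b)\le n^a$ and $|y-b|\le n^{1-a}$. By (B1), $|\hat x-x|\le\log^2n$ for all $x\in B(n)$. Attaching $\hat x$ and $\hat x'$ to the backbone and applying (B2) gives (7.1). ∎

*Proof of Theorem 2(a).* We apply the subadditive ergodic theorem to an induced transformation, a device used by Garet and Marchand [GaM].

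Fix a unit vector $e$. By (7.1), for large $L$ the event
$$\Omega_L=\{D(0,ke)\le Lk\text{ for all integers }k\ge1\}$$
has positive probability. On $\Omega_L$, let $0=t_0<t_1<\cdots$ be the integers $t\ge0$ for which $G$ translated by $-te$ lies in $\Omega_L$. Translation by $-e$ is ergodic. So the first-return map preserves $\mathbb P(\cdot\mid\Omega_L)$ and is ergodic, and $t_1$ is integrable by Kac's lemma.

Under $\mathbb P(\cdot\mid\Omega_L)$, the array $D(t_ie,t_je)$, $i<j$, is stationary and subadditive, and $0\le D(0,t_1e)\le Lt_1$. By the theorems of Kingman and Birkhoff, $D(0,t_je)/j$ and $t_j/j$ converge almost surely to finite constants. The second constant is at least $1$. Hence $D(0,t_je)/t_j$ converges to a finite constant $\gamma$, and $t_{j+1}/t_j\to1$.

Interpolating with (7.1), we obtain
$$D(0,te)/t\to\gamma\qquad(t\to\infty,\ t\in\mathbb R) \tag{7.2}$$
almost surely on $\Omega_L$. The event (7.2) is invariant under translation by $e$, since $D(0,e)<\infty$. So it has probability one. By rotation invariance, $\gamma$ does not depend on $e$.

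Apply (7.2) to a finite $\varepsilon$-net of the unit sphere, and use (7.1) to compare $x$ with $|x|e$ for the nearest $e$ in the net. This gives, almost surely,
$$\limsup_{|x|\to\infty}\big|D(0,x)/|x|-\gamma\big|\le C\varepsilon .$$
Hence $D(0,x)/|x|\to\gamma$ almost surely.

For $y,z\in\mathcal C_\infty$ we have $|\rho(y,z)-D(0,z)|\le\rho(y,\hat0)<\infty$. This proves the almost sure statement. Lemma 8 gives (1.1). The conditioning event in (1.1) has probability at least $\theta(\lambda)^2$, so comparison with (L) shows that $\gamma>0$. ∎

### The case $\sigma=2d$

*Proof of Theorem 2(b).* We use shortcuts on many scales, as in [CGS]. Let $b(z)$ be the backbone vertex nearest to $z$.

The variables $\rho(\hat x,b(x))$, $x\in\mathbb R^d$, are tight. Indeed, by (6.1) both vertices lie in $B(x,r)$ except with probability $Ce^{-cr}$. Also, the $\rho$-diameter of $\mathcal C_\infty\cap B(x,r)$ is finite, with a law that does not depend on $x$. By Lemma 8, it therefore suffices to show that $\rho(b(0),b(x))/|x|\to0$ in probability.

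Fix $\varepsilon\in(0,1/6)$ and an integer $k\ge1$, and put $n=\lceil|x|\rceil$. Consider the dyadic subsegments of $[0,x]$ of generations $1,\dots,k$. We define when such a segment, with endpoints $p,p'$ and length $s$, is *bridged*.

*Case $\alpha=2d$.* The segment is bridged if an edge of $G''$ joins $\mathcal B\cap B(p,\varepsilon s)$ to $\mathcal B\cap B(p',\varepsilon s)$.

Condition on $(\xi,G_{\lambda'},\omega)$. By the ergodic theorem for $\omega$, with probability tending to one as $|x|\to\infty$, each of these finitely many balls contains at least $c(\varepsilon s)^d$ backbone vertices. Each segment is then bridged with conditional probability at least
$$1-\exp\big(-(\lambda-\lambda')c^2(\varepsilon/2)^{2d}\big).$$
The relevant edges have lengths in $[(1-2\varepsilon)s,(1+2\varepsilon)s]$. These intervals are disjoint for different generations, so different generations are conditionally independent.

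*Case $\alpha>2d=\beta\alpha$.* The segment is bridged if $G$ contains a path $b(y),y,y',b(y')$ with $y\in B(p,\varepsilon s)$, $y'\in B(p',\varepsilon s)$ and $w_y,w_{y'}\in[s^{\alpha/2},(2s)^{\alpha/2})$.

Condition on $(G',\omega)$. For large $|x|$ these weights exceed $M$, so the points carrying them still form a Poisson process with the original intensity. Since $\beta\alpha/2=d$, the mean number of such points in each ball is a positive constant times $\varepsilon^d$.

Two such points are adjacent with probability at least $1-\exp(-\lambda2^{-\alpha})$. On (B1), each is adjacent to its nearest backbone vertex with probability at least $1-\exp(-\lambda s^{\alpha/2}(\log n)^{-2\alpha})$, which tends to one. Different generations use disjoint ranges of weights, so they are conditionally independent.

*Conclusion.* In both cases there is $q_\varepsilon>0$, independent of $k$ and $x$, with the following property. As $|x|\to\infty$, a given segment of generation $k$ is contained in no bridged segment with probability at most $(1-q_\varepsilon)^k+o(1)$. Call such a segment uncovered. By Markov's inequality, the uncovered segments have total length at most $\varepsilon|x|$, except with probability $(1-q_\varepsilon)^k/\varepsilon+o(1)$.

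The maximal bridged segments and the uncovered segments tile $[0,x]$. By (B1) and (B2),
$$\rho(b(p),b(p'))\le\begin{cases}C(\varepsilon s+\log^2n)&\text{for a bridged segment,}\\ C(s+\log^2n)&\text{for any segment,}\end{cases}$$
where $C$ does not depend on $\varepsilon$ or $k$. Summing over the at most $2^k$ tiles gives
$$\limsup_{|x|\to\infty}\mathbb P\big(\rho(b(0),b(x))>3C\varepsilon|x|\big)\le(1-q_\varepsilon)^k/\varepsilon .$$
Let $k\to\infty$. Since $\varepsilon$ can be taken arbitrarily small, the proof is complete. ∎
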